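\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\One}{\mathbf 1}
\newcommand{\sq}[1]{[\![#1]\!]}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}
\title{Sharp Error Bounds for Amplitude Equations\\
of SPDEs with Quadratic Nonlinearities}
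\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stochastic PDEs with a quadratic nonlinearity at distance $\eps^2$ from a
change of stability, forced on their stable modes by noise of strength $\eps$.
Bl\"omker, Hairer and Pavliotis showed that, if there is a single dominant mode, its
rescaled amplitude can be coupled to the solution of an amplitude equation with an
error of order $\eps^{1/4-\kappa}$. We obtain the error $\eps|\log\eps|$ for any
finite number of dominant modes, with no ellipticity or commutativity condition on
the limiting noise. No coupling does better, unless the self-interaction of the
forced modes has no component along the dominant ones. In that case the error is
$\eps|\log\eps|^{1/2}$, which is again sharp.

The results are applied to the Burgers equation with Dirichlet and with periodic
boundary conditions.
\end{abstract}

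\section{Introduction}

Close to a change of stability, a dissipative stochastic PDE is governed by a few
slowly evolving modes, and one would like to replace it by an SDE for these modes,
the \emph{amplitude equation}. This article determines how accurate that replacement
is when the nonlinearity is quadratic and the noise reaches the slow modes only
through the nonlinearity.

The example to keep in mind is the Burgers equation
\begin{equation}\label{e:burgers}
du=\bigl(\partial_x^2u+(1+\nu\eps^2)u+u\,\partial_xu\bigr)\,dt+\eps Q\,dW .
\end{equation}
With Dirichlet conditions on $[0,\pi]$ the only slow mode is $\sin x$. Suppose that
it is not forced. Bl\"omker, Hairer and Pavliotis \cite{BHP} proved that, for times
of order $\eps^{-2}$ and every $\kappa>0$,
\begin{equation}\label{e:old}
u(t)=\eps a(\eps^2t)\sin x+\eps z(\eps^2t)+\cO(\eps^{5/4-\kappa}).
\end{equation}
Here $z$ is a fast Ornstein--Uhlenbeck process and $a$ solves a Landau equation with
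additive and multiplicative noise. Their theorem explained the stabilisation by noise
observed in \cite{Rob}. Finite-dimensional systems of this type had been reduced
earlier, without error bounds, in \cite{MTV}.

The last step of the proof in \cite{BHP} replaces a martingale by a Brownian integral
by means of a time change. This loses a square root in the error, and it needs a
one-dimensional space of slow modes. For several slow modes, for instance for
\eqref{e:burgers} with periodic boundary conditions, the question of an error bound
is left open in \cite[Section~2]{BHP}. The same obstacle appears in the later work of
Qu, Li and Shi \cite{QLS}, who allow multiplicative forcing and, in the present
scaling, also obtain a rate only for one slow mode. It is absent when a weaker noise
acts on the slow modes directly \cite{BM}.

We show that the error in \eqref{e:old} is $\cO(\eps^2|\log\eps|)$, that this remains
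true for any finite number of slow modes, and that it is optimal. To our knowledge,
the exponent in the general theorem of \cite{BHP} had not been improved before, and
no rate was known for several slow modes in the presence of additive limiting noise.

Our rate corresponds to that of the Koml\'os--Major--Tusn\'ady approximation
\cite{KMT} for $\eps^{-2}$ summands. That theorem has been extended to vectors
\cite{Ein,Zai}, to dependent sequences \cite{BLW} and, recently, to dependent vectors
\cite{LW}. Such results couple the driving \emph{paths}. This is not enough here,
because the vector fields of the amplitude equation need not commute, so that its
solution is not a continuous function of the driving path. Rough path methods give
strong diffusion approximations in non-commuting situations, with an error that is
some positive power of the scale parameter \cite{FK}. See also \cite{Dav} for the use
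of dyadic couplings in the numerical approximation of SDEs.

Our main tool, Theorem~\ref{thm:coupling}, gives the Koml\'os--Major--Tusn\'ady rate
for the \emph{flow} of a linear SDE. Three ideas in its proof are borrowed: the dyadic
decomposition of \cite{KMT}, the use of Stein kernels for strong embeddings, due to
Chatterjee \cite{Cha}, and the estimation of transport distances along a Gaussian
interpolation \cite{OV,LNP}. What we add is an explicit velocity field for this
interpolation, and the observation that each of its dyadic scales moves the flow by
only $\cO(\eps)$.

Section~\ref{sec:result} contains the assumptions and the two main theorems. In
Section~\ref{sec:red} we derive a closed equation for the slow modes, and in
Section~\ref{sec:coupling} we construct the coupling. The main theorems are proved in
Section~\ref{sec:proofs} and applied to \eqref{e:burgers} in
Section~\ref{sec:burgers}.

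\section{Setting, Assumptions and Main Results}\label{sec:result}

We consider the equation
$du=(-Lu+B(u,u)+\nu\eps^2u)\,dt+\eps Q\,dW$ in a real Hilbert space $\HH$. Writing
$u(t)=\eps v(\eps^2t)$ and rescaling $W$ turns it into
\begin{equation}\label{e:main}
dv=\bigl(-\eps^{-2}Lv+\nu v+\eps^{-1}B(v,v)\bigr)\,dt+\eps^{-1}Q\,dW,
\qquad v(0)=v_0 .
\end{equation}

\begin{assumption}\label{a:L}
The operator $L$ is self-adjoint and nonnegative, and has compact resolvent. Its
kernel $\cN$ has dimension $n\ge1$.
\end{assumption}

Let $(e_i)$ be an orthonormal eigenbasis of $L$ and $\lambda$ the smallest positive
eigenvalue. We write $P_c$ for the orthogonal projection onto $\cN$, and
$P_s=I-P_c$, $B_c=P_cB$, $B_s=P_sB$. The space $\HH^\alpha$ has norm
$\|u\|_\alpha=\|(1+L)^{\alpha/2}u\|$. On $\cN\simeq\R^n$ these norms coincide and
are denoted by $|\cdot|$.

\begin{assumption}\label{a:B}
For some $\alpha\ge0$ and $\beta\in(\alpha-2,\alpha]$, the map
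$B\colon\HH^\alpha\times\HH^\alpha\to\HH^\beta$ is bilinear, symmetric and bounded.
Moreover $B_c(x,x)=0$ for $x\in\cN$.
\end{assumption}

\begin{assumption}\label{a:Q}
$W=\sum_iw_ie_i$ is a two-sided cylindrical Wiener process, and
$Q\colon\HH\to\HH^{\alpha-1}$ is Hilbert--Schmidt with $P_cQ=0$. The stationary
process $Z(t)=\int_{-\infty}^te^{-(t-s)L}Q\,dW(s)$ has continuous paths in
$\HH^\alpha$, and $Z=Z(0)$ satisfies $\E B_c(Z,Z)=0$.
\end{assumption}

We do not ask that $Q$ commute with $L$. The continuity of $Z$ is also used in
\cite[Lemma~3.5]{BHP}. It is needed for $v$ to be continuous in $\HH^\alpha$, and it
holds whenever $Q$ is Hilbert--Schmidt into $\HH^{\alpha-1+\kappa}$ for some
$\kappa>0$ \cite[Chapter~5]{DZ}.

We next define the coefficients of the amplitude equation. For $y,y'$ in the range
of $P_s$, set
\[
\Gamma(y,y')=\int_0^\infty B_c(e^{-tL}y,e^{-tL}y')\,dt .
\]
One has $\int_0^\infty\|e^{-tL}y\|_\alpha^2\,dt\le C\|y\|_{\alpha-1}^2$, and
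$k(t)=\|e^{-tL}P_s\|_{\HH^\beta\to\HH^\alpha}$ is integrable on $(0,\infty)$. Hence
\begin{equation}\label{e:Gamma}
|\Gamma(y,y')|\le C\min\bigl\{\|y\|_{\alpha-1}\|y'\|_{\alpha-1},\,
\|y\|_\alpha\|y'\|_\beta\bigr\}.
\end{equation}
For $x\in\cN$, $y\in P_s\HH^\alpha$ and $v=x+y$, define the continuous homogeneous
cubic polynomial
\[
H(x,y)=2B_c\bigl(B_c(v,v),L^{-1}y\bigr)+2B_c\bigl(x,L^{-1}B_s(v,v)\bigr)
+2\Gamma\bigl(y,B_s(v,v)\bigr).
\]
The effective drift is
\[
b(x)=\nu x+\E H(x,Z)=\tilde\nu x+F(x),\qquad
F(x)=2B_c\bigl(x,L^{-1}B_s(x,x)\bigr),
\]
where $\tilde\nu$ is an $n\times n$ matrix. The effective noise is described by the
matrix-valued Brownian motion $A$ and the covariance matrix $\Sigma$ given by
\begin{gather*}
A(t)x=2\sum_iB_c(x,L^{-1}Qe_i)\,w_i(t),\\
\Sigma=\sum_{i,j}\int_0^\infty K_{ij}(t)\otimes K_{ij}(t)\,dt,\qquad
K_{ij}(t)=2\Gamma(e^{-tL}Qe_i,Qe_j).
\end{gather*}
By \eqref{e:Gamma},
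\begin{equation}\label{e:K}
\sum_{i,j}|K_{ij}(t)|^2\le Ce^{-2\lambda t}.
\end{equation}
The amplitude equation is the It\^o equation
\begin{equation}\label{e:ampl}
da=b(a)\,dt+d\bar A\,a+d\bar M,\qquad a(0)=P_cv_0,
\end{equation}
where $\bar A$ has the law of $A$, and $\bar M$ is a Brownian motion with covariance
$\Sigma$ which is independent of $\bar A$. We call \eqref{e:ampl} \emph{stable} if
either $F=0$, or $\scal{F(x),x}<0$ for all $x\ne0$. Finally, put $\ell=|\log\eps|$
and
\[
r_\eps=\begin{cases}
\eps\sqrt\ell&\text{if $B_c(Z,Z)=0$ almost surely (the \emph{degenerate case}),}\\
\eps\ell&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let Assumptions \ref{a:L}--\ref{a:Q} hold. Fix $T,R>0$ and $\bar R\in(R,\infty]$,
where $\bar R=\infty$ is allowed only if \eqref{e:ampl} is stable. For every
sufficiently small $\eps$, the pair $(\bar A,\bar M)$ can be constructed on an
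extension of the probability space so that the following holds.

Let $\|v_0\|_\alpha\le R$, let $a$ solve \eqref{e:ampl}, and set
$\sigma=T\wedge\inf\{t:|a(t)|\ge\bar R\}$, so that $\sigma=T$ if $\bar R=\infty$.
Then the solution of \eqref{e:main} exists up to a stopping time $\tau\le T$ such
that, for every $p>0$,
\[
\E\sup_{t\le\tau\wedge\sigma}|P_cv(t)-a(t)|^p\le Cr_\eps^p,\qquad
\P(\tau<\sigma)\le C\eps^p .
\]
Moreover, the solution of $dz=-\eps^{-2}Lz\,dt+\eps^{-1}Q\,dW$, $z(0)=P_sv_0$,
satisfies
\[
\E\sup_{t\le\tau}\|P_sv(t)-z(t)\|_\alpha^p\le C(\eps\ell)^p .
\]
The constant $C$ does not depend on $\eps$ or $v_0$. The coupling does not depend on
$v_0$, $R$, $\bar R$ or $p$.
\end{theorem}

The rate cannot be improved, even on a vanishing time interval.

\begin{theorem}\label{thm:lower}
Let Assumptions \ref{a:L}--\ref{a:Q} hold and fix $v_0\in\HH^\alpha$. In the
degenerate case, assume that $A(1)P_cv_0$ is not almost surely zero. There is $c>0$
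with the following property. For each $\eps$, let the solutions $v$ of
\eqref{e:main} and $a$ of \eqref{e:ampl} be coupled in any way. Then, with
probability tending to one as $\eps\to0$, both exist on $[0,\eps]$ and
\[
\sup_{t\le\eps}|P_cv(t)-a(t)|\ge c\,r_\eps .
\]
\end{theorem}

The extra condition in the degenerate case only says that the noise in
\eqref{e:ampl} does not vanish at the initial point.

\begin{remark}
In \cite{BHP} one has $n=1$, $Qe_k=q_ke_k$ and $B_c(e_k,e_k)=0$, which implies our
two centring conditions. Then $F(a)=-\tilde\eta a^3$, and the noise in
\eqref{e:ampl} is a one-dimensional Brownian integral with diffusion coefficient
$\sqrt{\sigma_b+\sigma_aa^2}$, with the constants of \cite[Remark~5.5]{BHP}. The
degenerate case is $\sigma_b=0$. Stability means $\tilde\eta\ge0$. A sign condition is
not listed in \cite[Theorem~2.7]{BHP}, but its proof uses one, through
\cite[Lemma~5.3]{BHP}. Thus Theorem~\ref{thm:main} with $\bar R=\infty$ replaces the
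bound $\eps^{p/4-\kappa}$ of that theorem by $(\eps\ell)^p$.
\end{remark}

The proof of Theorem~\ref{thm:main} has three steps. First we show that $P_cv$ solves
\eqref{e:ampl} up to $\cO(r_\eps)$, with $(\bar A,\bar M)$ replaced by $(A,M)$, where
$M$ is a martingale in the second Wiener chaos of $W$. The corrector used here is
that of \cite{BHP}, but the averaging error has to be reduced from
$\eps^{1/2-\kappa}$ to $\eps$. Next we drop the drift and couple the affine flows
generated by $(A,M)$ and $(\bar A,\bar M)$. As in \cite{BHP}, the coupling need not
be adapted to $W$. Finally, the drift is restored by variation of constants, which is
a pathwise operation.

\section{Reduction to a Closed Equation for the Slow Modes}\label{sec:red}

From now on $\eps$ is small. By Picard iteration, \eqref{e:main} has a unique mild
solution in $\HH^\alpha$, which exists as long as its norm stays bounded. Its
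components $x=P_cv$ and $y=P_sv$ satisfy
\begin{align}
\dot x&=\nu x+\eps^{-1}B_c(v,v)
=\nu x+\eps^{-1}\bigl(2B_c(x,y)+B_c(y,y)\bigr),\label{e:x}\\
dy&=\bigl(-\eps^{-2}Ly+\nu y+\eps^{-1}B_s(v,v)\bigr)\,dt+\eps^{-1}Q\,dW .\label{e:y}
\end{align}
The stopping time of Theorem~\ref{thm:main} is
\[
\tau=T\wedge\inf\bigl\{t:\ |x(t)|\ge(\bar R+1)\wedge\eps^{-1/8}\ \text{ or }\
\|y(t)\|_\alpha\ge\eps^{-1/8}\bigr\}.
\]

\begin{definition}
For a random variable, $X=\cO(f)$ means that $\|X\|_{L^p}\le C_pf$ for every
$p<\infty$, uniformly in $\eps$, $v_0$ and all indices on which $X$ depends. For a
process in continuous time, it means the same for the supremum of its norm over
$[0,\tau]$. We write $X=\cO_*(f)$ for the weaker statement that
$\One_{t\le\tau}X(t)=\cO(f(t))$ for each fixed $t$, uniformly in $t\le T$.
\end{definition}

In this section $\rho\in[1,\eps^{-1/8}]$ is any deterministic number for which
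$x=\cO(\rho)$. The choice $\rho=\eps^{-1/8}$ is always possible, and we shall find
that $\rho=1$ is possible too.

\subsection{The fast modes}

Let $\hat z(t)=\eps^{-1}\int_{-\infty}^te^{-(t-s)L/\eps^2}Q\,dW(s)$. This process
has the law of $Z(\cdot/\eps^2)$.

\begin{lemma}\label{lem:fast}
For $r>0$ one has
$\P(\sup_{t\le T}\|\hat z(t)\|_\alpha>r)\le C\eps^{-2}e^{-cr^2}$. Moreover, in
$\HH^\alpha$,
\begin{gather*}
y-\hat z=\cO(1),\qquad y=\cO(\sqrt\ell),\qquad y-z=\cO\bigl(\eps(\rho^2+\ell)\bigr),\\
v=\cO_*(\rho),\qquad y-\hat z=\cO_*\bigl(\eps\rho^2+e^{-\lambda t/\eps^2}\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
The first claim follows from Fernique's theorem in $C([0,1],\HH^\alpha)$,
stationarity and a union bound. It gives $\hat z=\cO(\sqrt\ell)$, while stationarity
gives $\hat z=\cO_*(1)$. Next,
\begin{equation}\label{e:transient}
\|z(t)-\hat z(t)\|_\alpha\le e^{-\lambda t/\eps^2}\bigl(R+\|\hat z(0)\|_\alpha\bigr),
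\end{equation}
and the mild form of \eqref{e:y} yields
\[
\|y(t)-z(t)\|_\alpha\le C\eps\int_0^t\eps^{-2}k\Bigl(\frac{t-s}{\eps^2}\Bigr)
\bigl(1+\|v(s)\|_\alpha\bigr)^2\,ds .
\]
For $t\le\tau$ the right-hand side is at most $C\eps^{3/4}\le1$, so that
$\|v\|_\alpha\le|x|+\|z\|_\alpha+1$. Insert this into the integral. The $\cO$ bounds
follow by taking suprema, and the $\cO_*$ bounds by Minkowski's inequality.
\end{proof}

\subsection{Removal of the singular terms}

\begin{lemma}\label{lem:ito}
Let $\chi(x,y)=2B_c(x,L^{-1}y)+\Gamma(y,y)$. On $[0,\tau]$,
\[
d\bigl(x+\eps\chi(x,y)\bigr)=\bigl(\nu x+H(x,y)+2\eps\nu\chi(x,y)\bigr)\,dt
+dA\,x+2\Gamma(y,Q\,dW).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto finitely many of the $e_i$. Then $\Pi y$ is a
semimartingale, and we apply It\^o's formula to $\eps\chi(x,\Pi y)$. Since
$2\Gamma(\Pi y,L\Pi y)=B_c(\Pi y,\Pi y)$, the terms of order $\eps^{-1}$ are
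\[
\eps^{-1}\Bigl(-2B_c(x,\Pi y)-B_c(\Pi y,\Pi y)
+\sum_i\Gamma(\Pi Qe_i,\Pi Qe_i)\Bigr)\,dt .
\]
By \eqref{e:Gamma} and dominated convergence, we may let $\Pi\to I$ in every term.
The sum converges to $\sum_i\Gamma(Qe_i,Qe_i)=\E B_c(Z,Z)=0$, and the other two
singular terms cancel those of \eqref{e:x}. The remaining terms are the stated ones.
\end{proof}

\subsection{Averaging with an error of order $\eps$}

We shall often use Burkholder's inequality in the following form: for martingale
differences $d_j$ and $p\ge2$,
\begin{equation}\label{e:burk}
\Bigl\|\max_k\Bigl|\sum_{j\le k}d_j\Bigr|\Bigr\|_{L^p}^2
\le C_p\sum_j\|d_j\|_{L^p}^2 .
\end{equation}

\begin{lemma}\label{lem:av}
Let $f$ be a polynomial of degree at most two on $\cN$, and let $\phi$ be a
continuous real polynomial on $\HH^\alpha$ with $\E\phi(Z)=0$. Then
$\int_0^tf(x)\phi(\hat z)\,ds=\cO(\eps\rho^3)$.
\end{lemma}

\begin{proof}
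Put $f_t=f(x((t\vee0)\wedge\tau))$. By \eqref{e:x} and Lemma~\ref{lem:fast}, for
fixed $s,t$,
\begin{equation}\label{e:lip}
f_t=\cO(\rho^2),\qquad f_t-f_s=\cO(\rho^3|t-s|/\eps).
\end{equation}
Let $s_j=j\eps^2$ and $\zeta_j=\int_{s_j}^{s_{j+1}}\phi(\hat z)\,ds$. Freezing $f$ on
each $[s_j,s_{j+1}]$ costs $\cO(\eps\rho^3)$, and the last incomplete interval
contributes $\cO(\eps^2\rho^2\ell^{C})$. It remains to bound the partial sums of
$\sum_{j\le T/\eps^2}f_{s_j}\zeta_j$.

Let $\E_j$ denote conditional expectation given the increments of $W$ before $s_j$.
For $s\ge t$, the variable $\hat z(s)$ is the sum of $e^{-(s-t)L/\eps^2}\hat z(t)$
and a variable independent of the past at time $t$. Comparing with the same sum for
an independent copy of $\hat z(t)$ gives
$\E_{j-i}\zeta_j=\cO(\eps^2e^{-\lambda i})$ for $i\ge0$. Therefore
\[
\zeta_j=\sum_{i\ge0}\zeta_{j,i},\qquad
\zeta_{j,i}=(\E_{j-i+1}-\E_{j-i})\zeta_j=\cO(\eps^2e^{-\lambda i}).
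\]
For fixed $i$, the variables $f_{s_{j-i}}\zeta_{j,i}$ are martingale differences in
$j$. By \eqref{e:burk} their maximal partial sum is
$\cO(\eps\rho^2e^{-\lambda i})$. By \eqref{e:lip},
$\sum_j|f_{s_j}-f_{s_{j-i}}||\zeta_{j,i}|=\cO(\eps\rho^3\,ie^{-\lambda i})$. Summing
over $i$ completes the proof.
\end{proof}

The martingale responsible for the additive noise is
$M(t)=2\int_0^t\Gamma(\hat z,Q\,dW)$, that is,
\begin{equation}\label{e:M}
M(t)=\sum_{i,j}\int_0^t\!\int_{-\infty}^s
\frac1\eps K_{ij}\Bigl(\frac{s-r}{\eps^2}\Bigr)\,dw_i(r)\,dw_j(s).
\end{equation}
The covariance of $M(t)$ is $t\Sigma$.

\begin{proposition}\label{prop:red}
One has $x=\cO(1)$ and, on $[0,\tau]$,
\[
x(t)=x(0)+\int_0^tb(x)\,ds+\int_0^tdA\,x+M(t)+\cR(t),\qquad\cR=\cO(r_\eps).
\]
In the degenerate case, $M=0$ and $\Sigma=0$.
\end{proposition}

\begin{proof}
Write $\bar H(x)=\E H(x,Z)$. By Lemma~\ref{lem:ito},
\begin{align*}
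\cR(t)={}&-\eps\,\chi(x,y)\Big|_0^t+2\eps\nu\int_0^t\chi(x,y)\,ds
+\int_0^t\bigl(H(x,\hat z)-\bar H(x)\bigr)\,ds\\
&+\int_0^t\bigl(H(x,y)-H(x,\hat z)\bigr)\,ds+2\int_0^t\Gamma(y-\hat z,Q\,dW).
\end{align*}
The third term is a finite sum of integrals covered by Lemma~\ref{lem:av}. The last
two are $\cO(\eps\rho^4)$, by the $\cO_*$ bounds of Lemma~\ref{lem:fast},
\eqref{e:Gamma} and the Burkholder--Davis--Gundy inequality. Also
$\chi(x,y)=\cO(\rho\ell)$.

In the degenerate case, continuity and polarisation show that $B_c$ vanishes on
$\mathcal V\times\mathcal V$, where $\mathcal V$ is the support of the Gaussian law
of $Z$ in $\HH^\alpha$. This is the closed span of the vectors $e^{-tL}Qe_i$, $t>0$,
and it is invariant under $e^{-tL}$. Hence $K=0$ and $\Gamma(\hat z,\hat z)=0$. It
follows that $\Gamma(y,y)=\Gamma(y-\hat z,y+\hat z)=\cO(\sqrt\ell)$, so that
$\chi(x,y)=\cO(\rho\sqrt\ell)$.

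In both cases we have $\cR=\cO(\rho^4r_\eps)$, and it remains to show that $\rho=1$
is possible. This is clear if $\bar R<\infty$. Otherwise, the choice
$\rho=\eps^{-1/8}$ gives $(1+|x|^3)|\cR|=\cO(1)$. The process $x'=x-\cR$ satisfies
$dx'=b(x)\,dt+dA\,x+dM$, and by stability
\[
\scal{b(x),x'}\le C|x|^2+C(1+|x|^3)|\cR|\le C|x'|^2+\cO(1).
\]
Its quadratic variation has density at most
$C(|x'|^2+|\cR|^2+\|\hat z\|_\alpha^2)$. It\^o's formula for $|x'|^{2p}$ and the
inequalities of Burkholder--Davis--Gundy and Gronwall give $x'=\cO(1)$, hence
$x=\cO(1)$.
\end{proof}

\section{Strong Approximation of the Linear Flow}\label{sec:coupling}

This section does not use the SPDE. In it, $\cO$ refers to suprema over $[0,T]$, and
matrices carry the Frobenius norm.

\begin{theorem}\label{thm:coupling}
Let $A=\sum_iA_iw_i$ with $n\times n$ matrices satisfying $\sum_i|A_i|^2<\infty$. Let
$M$ be given by \eqref{e:M}, for an $\R^n$-valued kernel satisfying \eqref{e:K}.
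Define $U$ and $V$ by
\[
dU=dA\,U,\quad U(0)=I,\qquad dV=dA\,V+dM,\quad V(0)=0 .
\]
On an extension of the probability space there are mutually independent Brownian
motions $\bar A$ and $\bar M$, with the same covariances as $A$ and $M$, for which
the corresponding solutions satisfy
\[
U-\bar U=\cO(\eps\ell),\qquad V-\bar V=\cO(\eps\ell).
\]
\end{theorem}

By Brownian scaling we may take $T=1$ in the proof. We shall use the following
consequence of the Burkholder--Davis--Gundy and Gronwall inequalities: for adapted
c\`adl\`ag processes $X$ and $\cR$,
\begin{equation}\label{e:lin}
X(t)=\int_0^tdA\,X+\cR(t)\quad\text{and}\quad\cR=\cO(f)
\qquad\Longrightarrow\qquad X=\cO(f).
\end{equation}

\subsection{Discretisation}

Choose $h=2^{-m}$ with $\eps^2\ell\le\lambda h<2\eps^2\ell$, so that $m\asymp\ell$.
Put $t_k=kh$.

Diagonalising the covariances, we write $A=A[\xi]$ and $M=M[\xi]$. Here $\xi$ is an
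$\R^d$-valued martingale with covariance $tI$, whose first $d_1$ coordinates are
Brownian motions of the form $\sum_ic_iw_i$ and whose other coordinates are of the
form \eqref{e:M}. The linear maps $A[\cdot]$ and $M[\cdot]$ involve only the first
and only the second group of coordinates, respectively.

We now cut off the kernel $K(t)$ at $t=h/\eps^2$. By \eqref{e:K}, this changes the
kernel by at most $C\eps$ in $L^2$, and the covariance of the second group by at most
$C\eps^2$. We restore the covariance by multiplying that group by a matrix within
$C\eps^2$ of the identity. By Doob's inequality and the equivalence of moments on a
Wiener chaos, $M$ changes by $\cO(\eps)$. By \eqref{e:lin}, so does $V$. We may
therefore assume that
\[
\xi_k=\xi(t_{k+1})-\xi(t_k),\qquad 0\le k<2^m,
\]
depends only on the increments of $W$ in $[t_{k-1},t_{k+1}]$.

Each coordinate of $\xi_k$ is then a Wiener integral $I_1(f)$ or $I_2(f)$, where $f$
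is a vector in $L^2(\R,\HH)$ or a symmetric Hilbert--Schmidt operator on that space.
It is supported in $[t_{k-1},t_{k+1}]$ and, by \eqref{e:K} and Young's convolution
inequality,
\begin{equation}\label{e:f}
\|f\|_{L^2}\le C\sqrt h,\qquad\text{and}\qquad
\|f\|_{\rm op}\le C\eps\quad\text{in the second case.}
\end{equation}
Call a real random variable $X$ \emph{admissible} if
\[
\E e^{\kappa X}\le e^{C\kappa^2h}\qquad\text{for }|\kappa|\le c/\eps .
\]
Every Wiener integral satisfying \eqref{e:f} is admissible. For $I_2$, this is
because $I_2(f)=\sum_j\mu_j(N_j^2-1)$, with $\mu_j$ the eigenvalues of $f$ and $N_j$
independent standard Gaussians, and $\E e^{s(N^2-1)}\le e^{2s^2}$ for $|s|\le1/4$.
Sums of boundedly many admissible variables are admissible, by H\"older's inequality.

A \emph{dyadic interval} will be one of the intervals $[i2^{-j},(i+1)2^{-j})$ in
$[0,1)$ with $j\le m$. For a sequence $(X_k)_{k<2^m}$ we set
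\[
X_I=\sum_{t_k\in I}X_k,\qquad
\sq X^2=\max_k\sum_{I\ni t_k}\frac{|X_I|^2}{|I|},
\]
where the last sum is over dyadic intervals.

\begin{lemma}\label{lem:square}
Let the $X_k$ be admissible, and independent within each residue class of $k$
modulo $3$. Then $X_I=\cO(\sqrt{|I|})$ and $\sq X=\cO(\sqrt\ell)$.
\end{lemma}

\begin{proof}
By H\"older's inequality, for deterministic weights $\psi_k$,
\[
\E\exp\Bigl(\kappa\sum_k\psi_kX_k\Bigr)\le\exp\Bigl(C\kappa^2h\sum_k\psi_k^2\Bigr)
\qquad\text{if }|\kappa|\max_k|\psi_k|\le c/\eps .
\]
Taking $\psi_k=\One_I(t_k)$ and $\kappa=\pm c|I|^{-1/2}$ gives the first claim.

Now fix a chain $I_0\supset\dots\supset I_m$ with $|I_j|=2^{-j}$ and a unit vector
$(c_j)\in\R^{m+1}$. Then $\sum_jc_j2^{j/2}X_{I_j}=\sum_k\psi_kX_k$, where
\[
h\sum_k\psi_k^2=\sum_{i,j}c_ic_j2^{-|i-j|/2}\le C,\qquad
\max_k|\psi_k|\le Ch^{-1/2}.
\]
Since $\sqrt h/\eps\asymp\sqrt m$, we may take $\kappa=c\sqrt m$ with $c$ small. There
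are $2^m$ chains, and the unit sphere has a $\frac12$-net with at most $5^{m+1}$
points. Hence $\E e^{\kappa\sq X/2}\le2^m5^{m+1}e^{Cm}$, which implies the second
claim.
\end{proof}

Let $G$ be a standard Brownian motion in $\R^d$ independent of $W$, with increments
$G_k$ on the same grid. Let $\cF_t$ be generated by the increments of $W$ and $G$
before time $t$. We interpolate between the two sequences by
\[
\eta_k=\eta_k^\theta=\xi_k\sin\theta+G_k\cos\theta,\qquad\theta\in[0,\pi/2].
\]
All bounds below are uniform in $\theta$. The $\eta_k$ are martingale differences of
size $\cO(\sqrt h)$, and $A[\eta_k]$ is Gaussian and independent of $\cF_{t_k}$.

For a matrix $X$ let $\pi(X)=X/\sqrt{1+4|X|^2}$. This map is smooth and odd, has
bounded derivative, and satisfies $|\pi|\le\frac12$ and $|\pi(X)-X|\le2|X|^3$. For
$\omega\in\R^d$ define the $(n+1)\times(n+1)$ matrices
\[
\cE(\omega)=\begin{pmatrix}A[\omega]&M[\omega]\\0&0\end{pmatrix},\qquad
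\Phi(\omega)=\begin{pmatrix}I+\pi(A[\omega])&M[\omega]\\0&1\end{pmatrix}.
\]
The process $g(t)=\bigl(\begin{smallmatrix}U&V\\0&1\end{smallmatrix}\bigr)$ solves
$dg=\cE(d\xi)g$. Its discrete counterparts are the products
\[
g_{l,k}=\Phi(\eta_{l-1})\cdots\Phi(\eta_k),\qquad g_k=g_k(\eta)=g_{k,0}.
\]

\begin{lemma}\label{lem:euler}
One has $\max_{l\ge k}|g_{l,k}^{\pm1}|=\cO(1)$ and, for $l\ge k$,
\begin{equation}\label{e:expand}
g_{l,k}^{\pm1}=I\pm\cE(\eta_k+\dots+\eta_{l-1})+\cO(t_l-t_k)
=I+\cO(\sqrt{t_l-t_k}).
\end{equation}
Furthermore, $\sup_{t\le1}|g(t)-g_{\lfloor t/h\rfloor}(\xi)|=\cO(\eps\ell)$. The same
holds if $\xi$ is replaced by $G$ in both processes.
\end{lemma}

\begin{proof}
Let $U_l,V_l$ be the upper blocks of $g_{l,k}$, and let $\pi_l=\pi(A[\eta_l])$. Then
\begin{gather*}
U_{l+1}=U_l+\pi_lU_l,\qquad V_{l+1}=V_l+\pi_lV_l+M[\eta_l],\\
U_{l+1}^{-1}=U_l^{-1}+U_l^{-1}\bigl((I+\pi_l)^{-1}-I\bigr).
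\end{gather*}
Both $\pi_l$ and $(I+\pi_l)^{-1}-I$ are independent of $\cF_{t_l}$ and of size
$\cO(\sqrt h)$. Their means are $0$ and $\cO(h)$. The first claim follows from
\eqref{e:burk} and the discrete Gronwall lemma, since the upper blocks of
$g_{l,k}^{-1}$ are $U_l^{-1}$ and $-U_l^{-1}V_l$.

Next, $g_{l,k}-I=\sum_{k\le i<l}\cE(\eta_i)g_{i,k}+\cO(t_l-t_k)$. By \eqref{e:burk}
this is $\cO(\sqrt{t_l-t_k})$. Inserting this bound into the sum and using
\eqref{e:burk} again proves \eqref{e:expand} for $g_{l,k}$. For the inverse, use
$g^{-1}=I-(g-I)+g^{-1}(g-I)^2$.

Finally, $\tilde g(t)=g_{\lfloor t/h\rfloor}(\xi)$ satisfies
$\tilde g(t)=I+\int_0^t\cE(d\xi)\tilde g+\cR(t)$, where for $t\in[t_k,t_{k+1})$
\[
\cR(t)=\sum_{l<k}\bigl(\Phi(\xi_l)-I-\cE(\xi_l)\bigr)g_l
-\cE\bigl(\xi(t)-\xi(t_k)\bigr)g_k .
\]
The sum is $\cO(\sqrt h)$. For each coordinate and $\kappa=\pm c/\eps$, Doob's
inequality and admissibility give
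$\E\sup_{t_k\le t\le t_{k+1}}e^{\kappa(\xi^i(t)-\xi^i(t_k))}\le4e^{C\ell}$. Summing
over $k$ shows that $\sup_t|\xi(t)-\xi(t_{\lfloor t/h\rfloor})|=\cO(\eps\ell)$, so
$\cR=\cO(\eps\ell)$. The last row of $g-\tilde g$ vanishes, so that \eqref{e:lin}
applies to its other rows. The argument for $G$ is the same.
\end{proof}

\subsection{A velocity field for the interpolation}

For a function of $(\eta_k)_{k<2^m}$, let $\partial_k$ be the gradient in
$\eta_k\in\R^d$. For a $d\times d$ matrix $S$ write
$S(\partial,\partial')=\sum_{i,j}S^{ij}\partial^i\partial'^j$.

\begin{lemma}\label{lem:stein}
There are centred random $d\times d$ matrices $S_k$ and $S_k'$, with $S_k$ symmetric
and $S'_{2^m-1}=0$, which have the following properties. They depend only on the
increments of $W$ in $[t_{k-1},t_{k+2}]$, and the entries of $S_k/\eps$ and
$S_k'/\eps$ are admissible. For $\phi\in C_c^\infty$,
\[
\frac d{d\theta}\E\phi(\eta)=\sin\theta\cos\theta\,\E\,(\cD\phi)(\eta),\qquad
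\cD=\sum_kS_k(\partial_k,\partial_k)
+\sum_kS_k'(\partial_{k+1}-\partial_k,\partial_k).
\]
\end{lemma}

\begin{proof}
Let $D$ be the Malliavin derivative. If $X$ belongs to the Wiener chaos of order $o$
and $X'\in\mathbb D^{1,2}$, then $\E XX'=o^{-1}\E\scal{DX,DX'}$
\cite[Section~2.9]{NP}. Let $o_i\in\{1,2\}$ be the order of $\xi^i$, and set
$\Theta_{kl}^{ij}=o_i^{-1}\scal{D\xi_k^i,D\xi_l^j}$. Then
$\E\Theta_{kl}^{ij}=\E\xi_k^i\xi_l^j=h\delta_{kl}\delta_{ij}$. Applying the formula
conditionally on $G$, and integrating by parts in $G$, we get
\begin{align*}
\frac d{d\theta}\E\phi(\eta)
&=\sum_k\E\,(\xi_k\cos\theta-G_k\sin\theta)\cdot\partial_k\phi(\eta)\\
&=\sin\theta\cos\theta\sum_{k,l}\E\,\tilde\Theta_{kl}(\partial_k,\partial_l)\phi(\eta),
\end{align*}
where $\tilde\Theta$ is the symmetric part of the full matrix $\Theta-\E\Theta$.

Let $f,f'$ be the kernels of $\xi_k^i,\xi_l^j$. By the product formula,
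$\Theta_{kl}^{ij}-\E\Theta_{kl}^{ij}$ vanishes if both kernels are vectors. It is a
fixed multiple of $I_1(ff')$ if $f$ is an operator and $f'$ a vector, and similarly
with the roles exchanged. It is a fixed multiple of $I_2(ff'+f'f)$ if both are
operators. By \eqref{e:f}, these new kernels, divided by $\eps$, again satisfy
\eqref{e:f}. They vanish for $|k-l|\ge2$, as the supports are then disjoint. It
remains to set $S_k'=2\tilde\Theta_{k+1,k}$ and
$S_k=\tilde\Theta_{kk}+\frac12\bigl(S_k'+(S_k')^{\top}\bigr)$.
\end{proof}

One of the two derivatives in $\cD$ can be removed by integrating by parts in $G$,
and there are many ways to do this. We remove the one which lives on the coarser
scale. For a dyadic interval $I$ let
$\partial_I=\frac h{|I|}\sum_{t_k\in I}\partial_k$. If $|I|\ge2h$, let $I_\pm$ be its
two halves and $\delta_I=\frac12(\partial_{I_+}-\partial_{I_-})$. Then
$\partial_{I_\pm}=\partial_I\pm\delta_I$, so that
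\[
\sum_\pm S_{I_\pm}(\partial_{I_\pm},\partial_{I_\pm})-S_I(\partial_I,\partial_I)
=S_I(\delta_I,\delta_I)+2(S_{I_+}-S_{I_-})(\delta_I,\partial_I).
\]
Summing over $I$ and writing $I_0=[0,1)$ gives
\begin{equation}\label{e:tele}
\sum_kS_k(\partial_k,\partial_k)=S_{I_0}(\partial_{I_0},\partial_{I_0})
+\sum_{|I|\ge2h}\Bigl(S_I(\delta_I,\delta_I)
+2(S_{I_+}-S_{I_-})(\delta_I,\partial_I)\Bigr).
\end{equation}
If $X$ is an integrable function of $W$ and $\phi\in C_c^\infty$, then
$\cos\theta\,\E X\partial_k\phi(\eta)=h^{-1}\E XG_k\phi(\eta)$. We apply this to the
second derivative in each term of \eqref{e:tele}, and in each term of $\cD$
containing $S'$. The result is
\begin{equation}\label{e:cont}
\frac d{d\theta}\E\phi(\eta)=\sin\theta\;\E\sum_lY_l\cdot\partial_l\phi(\eta),
\qquad Y_l=\sum_J\psi_J(l)\,\omega_J,
\end{equation}
where the sum over $J$ contains three kinds of terms:
\begin{enumerate}
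\item[(a)] one term with $\psi(l)=h$ for all $l$, and $\omega=S_{I_0}G_{I_0}$;
\item[(b)] for each dyadic interval $J$ with $|J|\ge2h$, the term with
\begin{gather*}
\psi_J(l)=\frac h{|J|}\bigl(\One_{J_+}-\One_{J_-}\bigr)(t_l),\\
\omega_J=\frac{S_J(G_{J_+}-G_{J_-})+2(S_{J_+}-S_{J_-})G_J}{|J|};
\end{gather*}
\item[(c)] for each $J=[t_k,t_{k+2})\subset[0,1)$, the term with
$\psi_J=\One_{\{k+1\}}-\One_{\{k\}}$ and $\omega_J=S_k'G_k/h$.
\end{enumerate}
In every case $\sum_l|\psi_J(l)|\le2$, and $\omega_J=\cO(\eps)$ by
Lemma~\ref{lem:square}. In cases (b) and (c) one has $\sum_l\psi_J(l)=0$.

\subsection{The effect of the velocity on the flow}

The next lemma is the main estimate of this article. In it, $\nabla_Y$ denotes the
derivative with respect to $\eta$ in the direction $Y$.

\begin{lemma}\label{lem:key}
One has $\max_k|\nabla_Yg_k(\eta)|=\cO(\eps\ell)$.
\end{lemma}

\begin{proof}
Put $\Psi_l(\omega)=\Phi(\eta_l)^{-1}\Phi'(\eta_l)\omega$. Then
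$|\Psi_l(\omega)|\le C(1+|\eta_l|)|\omega|$. Using this for $|\eta_l|\ge1$ and
Taylor's formula for $|\eta_l|\le1$, we obtain
\begin{equation}\label{e:Psi}
\bigl|\Psi_l(\omega)-\cE(\omega)+\cE(\eta_l)\cE(\omega)\bigr|
\le C|\eta_l|^2|\omega| .
\end{equation}
Differentiating the product gives
\[
\nabla_Yg_k=g_k\sum_J\sum_{l<k}\psi_J(l)\,g_l^{-1}\Psi_l(\omega_J)\,g_l .
\]
Since $\max_k|g_k|=\cO(1)$, it suffices to bound the double sum, uniformly in $k$.

\emph{Intervals that are cut by $t_k$.} The term with index $J$ is at most
$C\,\Xi\,|\omega_J|$, where $\Xi=\max_l|g_l^{-1}||g_l|(1+|\eta_l|)=\cO(1)$. We use
this bound for the term (a) and for those $J$ which contain $t_k$ in their interior.
Such intervals of type (b) belong to a single chain, and there is at most one of
type (c). If $J'$ is the half of $J$ containing $t_k$, then
$|X_{J_\pm}|\le|X_J|+|X_{J'}|$ for any sequence $X$. By the Cauchy--Schwarz
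inequality, the sum of $|\omega_J|$ over all these terms is therefore at most
\[
C\bigl(\sq S+\sq{S'}\bigr)\sq G .
\]
This does not depend on $k$, and it is $\cO(\eps\ell)$ by Lemma~\ref{lem:square}.

\emph{Intervals contained in $[0,t_k)$.} We sort the intervals into $m+2$ families:
those of type (b) by their length, and those of type (c) by the parity of their first
index. Each family consists of consecutive disjoint intervals of a common length
$\Delta\ge2h$. If $J$ starts at $t_j$, its full contribution is
$g_j^{-1}\zeta_Jg_j$, where
\[
\zeta_J=\sum_l\psi_J(l)\,g_{l,j}^{-1}\Psi_l(\omega_J)\,g_{l,j}.
\]
It is enough to show that, within one family, the maximal partial sum of these
contributions is $\cO(\eps)$.

Insert \eqref{e:expand} and \eqref{e:Psi} into $\zeta_J$. The leading term
$\cE(\omega_J)$ drops out because $\sum_l\psi_J(l)=0$. Thus
$\zeta_J=\zeta_J^0+\cO(\eps\Delta)$, where, with $[\cdot,\cdot]$ the commutator,
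\[
\zeta_J^0=\sum_l\psi_J(l)\Bigl(\bigl[\cE(\omega_J),\cE(\eta_j+\dots+\eta_{l-1})\bigr]
-\cE(\eta_l)\cE(\omega_J)\Bigr)=\cO(\eps\sqrt\Delta).
\]
We claim that $\E\zeta_J^0=0$. Its entries are linear combinations of products of
three factors: an entry of $S$ or $S'$, an entry of $G$, and an entry of either $\xi$
or $G$. Recall that $G$ is independent of $(S,S',\xi)$. If the third factor comes
from $\xi$, the mean vanishes because $G$ is centred. If it comes from $G$, the mean
vanishes because $S$ and $S'$ are centred.

Setting $g_{-1}=I$, we have $g_j^{\pm1}-g_{j-1}^{\pm1}=\cO(\sqrt h)$, and so
\[
g_j^{-1}\zeta_Jg_j=g_{j-1}^{-1}\zeta_J^0g_{j-1}+\cO(\eps\Delta).
\]
A family has at most $1/\Delta$ members, so these errors add up to $\cO(\eps)$. The
variable $\zeta_J^0$ is independent of $\cF_{t_j-h}$ and measurable with respect to
$\cF_{t_j+\Delta+h}$. Since $\Delta\ge2h$, the terms $g_{j-1}^{-1}\zeta_J^0g_{j-1}$
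are martingale differences when $J$ runs through every second member of the family.
By \eqref{e:burk}, each of the two resulting martingales has maximum
$\cO\bigl((\Delta^{-1}\eps^2\Delta)^{1/2}\bigr)=\cO(\eps)$.
\end{proof}

\subsection{Construction of the coupling}

We use the superposition principle \cite[Theorem~8.2.1]{AGS}, which states the
following. Let $(P_\theta)$ be a weakly continuous family of probability measures on
a Euclidean space, indexed by a compact interval. Let $\bar Y$ be a Borel vector
field with $\iint|\bar Y_\theta|^2\,dP_\theta\,d\theta<\infty$ and
$\partial_\theta P_\theta+\operatorname{div}(\bar Y_\theta P_\theta)=0$ in the sense
of distributions. Then there is a random absolutely continuous curve $\gamma$ such
that $\gamma_\theta$ has law $P_\theta$ for every $\theta$, and
$\dot\gamma_\theta=\bar Y_\theta(\gamma_\theta)$ for almost every $\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
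By \eqref{e:cont}, the principle applies to the laws $P_\theta$ of $\eta^\theta$ and
to a jointly measurable version of
$\bar Y_\theta(\cdot)=\sin\theta\,\E(Y\mid\eta^\theta=\cdot)$. Minkowski's
inequality, the conditional Jensen inequality and Lemma~\ref{lem:key} give, for every
$p\ge1$,
\[
\Bigl\|\max_k|g_k(\gamma_{\pi/2})-g_k(\gamma_0)|\Bigr\|_{L^p}
\le\int_0^{\pi/2}\Bigl\|\max_k|\nabla_Yg_k(\eta^\theta)|\Bigr\|_{L^p}\,d\theta
\le C_p\,\eps\ell .
\]
Given $W$, sample a sequence $(\bar G_k)$ from the conditional law of $\gamma_0$
given $\gamma_{\pi/2}=(\xi_k)$. It has the law of $(G_k)$. Joining its partial sums
by independent Brownian bridges yields a standard Brownian motion $\bar G$. The
processes $\bar A=A[\bar G]$ and $\bar M=M[\bar G]$ have the required joint law. The
theorem now follows from the last display and the last part of
Lemma~\ref{lem:euler}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

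\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the degenerate case take $\bar A=A$ and $\bar M=0$. Otherwise use
Theorem~\ref{thm:coupling}. In both cases $U-\bar U$ and $V-\bar V$ are
$\cO(r_\eps)$. The processes $U^{\pm1}$ and $\bar U^{\pm1}$ solve linear SDEs with
constant coefficients and are $\cO(1)$. Hence
$U^{-1}-\bar U^{-1}=U^{-1}(\bar U-U)\bar U^{-1}=\cO(r_\eps)$ as well.

Write $U(t,s)=U(t)U(s)^{-1}$, and similarly for $\bar U$. We apply variation of
constants to $x$ and to $a$, each in its own filtration. With
Proposition~\ref{prop:red} and \eqref{e:lin}, this gives
\begin{align*}
x(t)&=U(t)x(0)+V(t)+\int_0^tU(t,s)b(x(s))\,ds+\cO(r_\eps),&&t\le\tau,\\
a(t)&=\bar U(t)x(0)+\bar V(t)+\int_0^t\bar U(t,s)b(a(s))\,ds,&&t\le\sigma.
\end{align*}
Since $x=\cO(1)$, it follows that for $t\le\tau\wedge\sigma$
\[
x(t)-a(t)=e(t)+D(t),\qquad
D(t)=\int_0^t\bar U(t,s)\bigl(b(x(s))-b(a(s))\bigr)\,ds,
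\]
with $e_*=\sup_{t\le\tau\wedge\sigma}|e(t)|=\cO(r_\eps)$.

Let $s_0=0$, and let $s_{i+1}$ be the first time $t>s_i$ at which
$|\bar U(t,s_i)-I|=\frac12$. For $s,t\in[s_i,s_{i+1}]$, the operator norm of
$\bar U(t,s)$ is at most $3$. Let $N$ be the first index with $s_N\ge T$. The
increments $s_{i+1}-s_i$ are independent, identically distributed and positive, so
that $\P(N>i)\le e^{\kappa T}(\E e^{-\kappa s_1})^i$ for every $\kappa>0$. Taking
$\kappa$ large shows that $3^N=\cO(1)$.

As long as $|x-a|\le1$ we have $|b(x)-b(a)|\le\varphi|x-a|$, where
$\varphi=C(1+|a|^2)$, or $\varphi=C$ if $F=0$. Up to that time, $\psi=|D|+e_*$
satisfies
\[
\psi(t)\le3\psi(s_i)+3\int_{s_i}^t\varphi\,\psi\,ds,\qquad t\in[s_i,s_{i+1}].
\]
By Gronwall's lemma, $|x-a|\le\Lambda e_*$ up to that time, where
$\Lambda=3^N\exp(3\int_0^\sigma\varphi\,ds)$. If $\Lambda e_*<1$, this bound
therefore holds on all of $[0,\tau\wedge\sigma]$. Consequently, in every case,
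\[
\sup_{t\le\tau\wedge\sigma}|x-a|\le
\Bigl(1+\sup_{t\le\tau}|x|+\sup_{t\le\sigma}|a|\Bigr)\Lambda e_* .
\]

We check that $\sup_{t\le\sigma}|a|$ and $\Lambda$ are $\cO(1)$. This is clear if
$\bar R<\infty$. If $\bar R=\infty$, then $\scal{b(a),a}\le C|a|^2$, so that $a$ is
global and its supremum has all moments. This settles the case $F=0$. Otherwise
$\scal{F(a),a}\le-c|a|^4$, and It\^o's formula for $\log(1+|a|^2)$ gives
\[
c\int_0^T|a|^2\,ds\le C+X(T),
\]
where $X$ is a continuous martingale with $X(0)=0$ and $\scal X_T\le C$. Thus
$\int_0^T|a|^2ds$ has all exponential moments, and $\Lambda=\cO(1)$. This proves the
bound on $x-a$.

The bound on $y-z$ is Lemma~\ref{lem:fast} with $\rho=1$. Finally, if $\tau<\sigma$,
then at time $\tau$ one of the inequalities $|x|\ge\eps^{-1/8}$,
$\|y\|_\alpha\ge\eps^{-1/8}$ or $|x-a|\ge1$ holds. By Chebyshev's inequality, each
has probability at most $C\eps^p$.
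\end{proof}

\subsection{The lower bound}

As in the classical argument for random walks, which rests on the Erd\H os--R\'enyi
law \cite{ER}, we compare the largest increments of the two processes over short
windows. These depend only on the two marginal laws.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $T=1$, $R>\|v_0\|_\alpha$ and $\bar R=R+1$. Then $\P(\sigma\le\eps)\to0$, and
hence $\P(\tau\le\eps)\to0$ by Theorem~\ref{thm:main}. Fix $\vartheta>0$, put
$s_j=\eps/2+j\vartheta\eps^2$, and let $\Delta_j$ denote the increment over
$[s_j,s_{j+1}]$, for $0\le j<\lfloor1/(2\vartheta\eps)\rfloor$. Then
\begin{equation}\label{e:osc}
2\sup_{t\le\eps}|x-a|\ge\Bigl|\max_j|\Delta_jx|-\max_j|\Delta_ja|\Bigr| .
\end{equation}

On $[\eps/2,\tau]$ we have $y-\hat z=\cO(\eps\ell)$, by Lemma~\ref{lem:fast} and
\eqref{e:transient}. Replacing $y$ by $\hat z$ in \eqref{e:x} and dropping $\nu x$
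thus changes the increments of $x$ by $\cO(\eps^2\ell^{3/2})$, simultaneously for all
$j$. By the tail bound of Lemma~\ref{lem:fast}, with probability tending to one,
\begin{equation}\label{e:incx}
\max_j|\Delta_jx-\eps X_j|\le C_0\vartheta\,\eps\sqrt\ell,\qquad
X_j=\eps^{-2}\int_{s_j}^{s_{j+1}}B_c(\hat z,\hat z)\,ds,
\end{equation}
where $C_0$ does not depend on $\vartheta$.

For $t\le\eps$ we have $a(t\wedge\sigma)-a(0)=\cO(\sqrt\eps)$. On $\{\sigma>\eps\}$,
each $\Delta_ja$ therefore differs from $\Delta_j\bar A\,a(0)+\Delta_j\bar M$ by
$\cO(\eps^{3/2})$, and the largest of these differences is $\cO(\eps^{5/4})$. The
approximating vectors are independent Gaussians, distributed as
$\eps\sqrt\vartheta\,(\bar A(1)a(0)+\bar M(1))$. Hence, with probability tending to
one,
\begin{equation}\label{e:inca}
c_0\sqrt\vartheta\,\eps\sqrt\ell\le\max_j|\Delta_ja|
\le C\sqrt\vartheta\,\eps\sqrt\ell .
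\end{equation}
Here $c_0\ge0$ does not depend on $\vartheta$, and $c_0>0$ unless
$\bar A(1)a(0)+\bar M(1)=0$ almost surely.

In the degenerate case $X_j=0$ and $c_0>0$. We choose $\vartheta$ so small that
$C_0\vartheta<c_0\sqrt\vartheta$, and the claim follows from
\eqref{e:osc}--\eqref{e:inca}.

In the other case it suffices to show that $\max_j|X_j|\ge c\ell$ with probability
tending to one. Let $Z^0(s)=Z(s)-e^{-sL}Z(0)$. There are $\vartheta>0$ and a unit
vector $e\in\cN$ for which
\[
X^0=\int_0^\vartheta\scal{e,B_c(Z^0(s),Z^0(s))}\,ds
\]
is not almost surely constant. Otherwise $B_c(Z^0(s),Z^0(s))$ would be deterministic
for every $s$. Letting $s\to\infty$, the variable $B_c(Z,Z)$ would then be
deterministic, and so equal to its mean $0$. Since $X^0-\E X^0$ is a nonzero element
of the second chaos, $X^0$ is the sum of $\mu N^2$ and a variable independent of $N$,
where $\mu\ne0$ and $N$ is a standard Gaussian. The density of $N^2$ is decreasing,
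so for every constant $c'$ and every $r>0$,
\[
\P(|c'+X^0|>r)\ge\P(|\mu|N^2>2r)\ge c_1e^{-C_1r}.
\]
Conditionally on the increments of $W$ before $s_j$, the variable $\scal{e,X_j}$ has
the law of $c'+X^1+X^0$, where $c'$ is a constant and $X^1$ is linear in $Z^0$. The
symmetry $Z^0\mapsto-Z^0$ changes only the sign of $X^1$. The conditional probability
that $|X_j|>r$ is therefore at least $\frac12c_1e^{-C_1r}$. With $r=\ell/(2C_1)$ we
conclude that
\[
\P\Bigl(\max_j|X_j|\le r\Bigr)\le
\bigl(1-\tfrac12c_1\sqrt\eps\bigr)^{\lfloor1/(2\vartheta\eps)\rfloor}
\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Application: The Burgers Equation}\label{sec:burgers}

For \eqref{e:burgers} we have $L=-\partial_x^2-1$ and
$B(u,v)=\frac12\partial_x(uv)$. The eigenvalues are $\lambda_k=k^2-1$.

Consider first Dirichlet conditions on $[0,\pi]$. The coefficients are computed in
\cite[Section~6]{BHP}. The cubic term is $-\frac1{12}a^3$, so the amplitude equation
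is stable. If all modes $k\ge2$ are forced with the same strength and
$\alpha\in[0,\frac12)$, Theorem~\ref{thm:main} gives the error $\eps^2\ell$ for $u$
up to time $\tau\eps^{-2}$, in place of $\eps^{5/4-\kappa}$. By
Theorem~\ref{thm:lower} this is optimal. If only $\sin2x$ is forced, we are in the
degenerate case. The error $\eps^{3/2-\kappa}$ of \cite[Theorem~6.1]{BHP} then
becomes $\eps^2\ell$ for $u$, and $\eps^2\sqrt\ell$ for its dominant mode.

Now let $\HH$ be the space of $2\pi$-periodic $L^2$ functions with mean zero, so that
$\cN=\operatorname{span}\{\cos x,\sin x\}$. We take
\[
QW(t)=\sum_{k\ge2}q_k\operatorname{Re}\bigl(\beta_k(t)e^{ikx}\bigr),
\]
where $(q_k)$ is a bounded real sequence and the $\beta_k$ are independent complex
Brownian motions, with standard real and imaginary parts. Set
\begin{gather*}
\tilde\nu=\nu+\frac{q_2^2}{36}+\frac14\sum_{k\ge2}\frac1{\lambda_k+\lambda_{k+1}}
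\Bigl(\frac{kq_{k+1}^2}{\lambda_{k+1}}-\frac{(k+1)q_k^2}{\lambda_k}\Bigr),\\
s^2=\frac14\sum_{k\ge2}
\frac{q_k^2q_{k+1}^2}{\lambda_k\lambda_{k+1}(\lambda_k+\lambda_{k+1})}.
\end{gather*}

\begin{theorem}
Fix $T>0$ and $v_0\in\HH$, and let $u$ solve \eqref{e:burgers} with periodic boundary
conditions and $u(0)=\eps v_0$. For small $\eps$ there are mutually independent
complex Brownian motions $\beta,\beta'$ and a stopping time $\tau\le T$ such that the
solution of
\[
d\zeta=\Bigl(\tilde\nu\zeta-\frac1{12}|\zeta|^2\zeta\Bigr)\,dt
+\frac{iq_2}6\,\bar\zeta\,d\beta+s\,d\beta',\qquad
\operatorname{Re}\bigl(\zeta(0)e^{ix}\bigr)=P_cv_0,
\]
satisfies, for every $p>0$,
\[
\E\sup_{t\le\tau\eps^{-2}}
\bigl\|u(t)-\eps\operatorname{Re}\bigl(\zeta(\eps^2t)e^{ix}\bigr)
-\eps z(\eps^2t)\bigr\|_{L^2}^p\le C\bigl(\eps^2|\log\eps|\bigr)^p,
\]
and $\P(\tau<T)\le C\eps^p$. If $s\ne0$, no coupling achieves a smaller order.
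\end{theorem}

\begin{proof}
By Sobolev embedding, $B$ is bounded from $\HH\times\HH$ to $\HH^{-7/4}$. The
operator $Q$ is Hilbert--Schmidt into $\HH^{-3/4}$. Write
$u=\sum_{k\ge1}\operatorname{Re}(u_ke^{ikx})$ and identify $\cN$ with $\mathbb C$.
Then
\[
B_c(u,v)=\frac i4\sum_{k\ge1}\bigl(u_{k+1}\bar v_k+v_{k+1}\bar u_k\bigr),
\]
and $\Gamma$ is obtained by dividing the $k$th term by $\lambda_k+\lambda_{k+1}$. The
modes $Z_k$, $k\ge2$, are independent and rotation invariant, with
$\E|Z_k|^2=q_k^2/\lambda_k$, and $Z_1=0$. Hence Assumptions \ref{a:L}--\ref{a:Q} hold
with $\alpha=0$.

The only nonzero mode of $B(\zeta,\zeta)$ is $B(\zeta,\zeta)_2=\frac i2\zeta^2$. This
gives $F(\zeta)=-\frac1{12}|\zeta|^2\zeta$, so the amplitude equation is stable.
Since $\E B_s(Z,Z)=0$, the linear part of $b$ is
\[
\nu\zeta+4\,\E B_c\bigl(B_c(\zeta,Z),L^{-1}Z\bigr)
+4\,\E\,\Gamma\bigl(Z,B_s(\zeta,Z)\bigr).
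\]
Inserting $B_c(\zeta,Z)=\frac i4\bar\zeta Z_2$ and
$B(\zeta,Z)_k=\frac{ik}4(\zeta Z_{k-1}+\bar\zeta Z_{k+1})$ for $k\ge2$ gives the three
terms of $\tilde\nu$. Finally, $A(t)\zeta=\frac{iq_2}6\bar\zeta\beta_2(t)$ and
\[
dM=\frac i2\sum_{k\ge2}
\frac{q_k\hat z_{k+1}\,d\bar\beta_k+q_{k+1}\overline{\hat z_k}\,d\beta_{k+1}}
{\lambda_k+\lambda_{k+1}},
\]
so that $\E M(1)^2=0$ and $\E|M(1)|^2=2s^2$. If $s\ne0$, then $\Sigma\ne0$, which
excludes the degenerate case. Theorems~\ref{thm:main} and~\ref{thm:lower} now apply.
\end{proof}

In this example the two multiplicative vector fields are multiples of
$\zeta\mapsto i\bar\zeta$ and $\zeta\mapsto\bar\zeta$, which do not commute.

\end{document}
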